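\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\bu}{\mathbf u}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Arbitrary dynamics in Cucker--Smale models on digraphs]{Emergence of arbitrary dynamics in continuous and discrete thermomechanical Cucker--Smale models on general digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
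The known results on the Cucker--Smale model and on its thermomechanical extension describe relaxation to one flock or to several. We show that no such description is possible on general digraphs. Take the classical weight $(1+r^2)^{-\beta}$ with any $0<\beta<1/2$, in any space dimension $d\ge2$. Given a continuous vector field in any number of variables, we construct a fixed unweighted digraph with three leaders on which the velocities of some particles follow this vector field, with a prescribed accuracy, forever, on a logarithmic time scale. This happens on an open set of initial data, in continuous and in discrete time. In particular, velocities need not converge, multi-cluster flocking fails on an open set, and chaotic motion occurs, although there is no forcing, noise, delay or switching. The proof uses the fact that, in self-similar variables, a link transmits displacements anisotropically. Chains of links can therefore cancel the restoring effect of alignment. This creates neutral modes, which additional weak links steer at will.
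\end{abstract}

\keywords{Chaos, Cucker--Smale model, digraph, multi-cluster flocking, realization of vector fields, thermomechanical particles}
\subjclass[2020]{34D05, 34E15, 37C10, 93A16}
\maketitle

\section{Introduction}\label{sec:1}

Birds, fish and robot swarms reach an ordered motion although each individual reacts to only a few others. The model of Cucker and Smale \cite{CS} explains this by velocity averaging, and Ha and Ruggeri \cite{HR} derived an extension in which every particle also carries a temperature. We study this thermomechanical Cucker--Smale (TCS) model on a directed graph, in the form considered by Dong, Ha and Kim \cite{DHK}. Positions $x_i\in\R^d$, velocities $v_i\in\R^d$ and temperatures $\theta_i>0$ evolve by
\begin{equation}\label{TCS}
\begin{aligned}
\frac{dx_i}{dt}&=v_i,\qquad i=1,\dots,N,\\
\frac{dv_i}{dt}&=\frac1N\sum_{j=1}^N\chi_{ij}\,\phi(\|x_i-x_j\|)\Big(\frac{v_j}{\theta_j}-\frac{v_i}{\theta_i}\Big),\\
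\frac{d\theta_i}{dt}&=\frac1N\sum_{j=1}^N\chi_{ij}\,\zeta(\|x_i-x_j\|)\Big(\frac1{\theta_i}-\frac1{\theta_j}\Big).
\end{aligned}
\end{equation}
Here $\chi_{ij}=1$ if $i$ listens to $j$, and $\chi_{ij}=0$ otherwise. The functions $\phi,\zeta$ are positive, Lipschitz and non-increasing on $[0,\infty)$. If all initial temperatures equal $1$, they keep this value and \eqref{TCS} is the classical Cucker--Smale model. We call such data \emph{isothermal}. The discrete model with time step $h>0$ is the Euler scheme
\begin{equation}\label{DTCS}
\begin{aligned}
x_i[k+1]&=x_i[k]+hv_i[k],\\
v_i[k+1]&=v_i[k]+\frac hN\sum_{j=1}^N\chi_{ij}\,\phi(\|x_i[k]-x_j[k]\|)\Big(\frac{v_j[k]}{\theta_j[k]}-\frac{v_i[k]}{\theta_i[k]}\Big),\\
\theta_i[k+1]&=\theta_i[k]+\frac hN\sum_{j=1}^N\chi_{ij}\,\zeta(\|x_i[k]-x_j[k]\|)\Big(\frac1{\theta_i[k]}-\frac1{\theta_j[k]}\Big).
\end{aligned}
\end{equation}
Throughout the paper $d\ge2$, and $\phi$ has long range in the following sense: for some $0<\alpha<1$,
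\begin{equation}\label{RV}
\lim_{r\to\infty}\frac{\phi(cr)}{\phi(r)}=c^{-\alpha}\qquad\text{for every }c>0.
\end{equation}
The main example is $\phi(r)=\phi(0)(1+r^2)^{-\beta}$ with $0<\beta<1/2$ and $\alpha=2\beta$. Nothing more is required of $\zeta$.

When the digraph has a spanning tree, small data form a single flock in both models \cite{DHK}. That paper ends with two further questions: when do several flocks form, and what is the spatial structure of the limit states? We use the following terminology.

\begin{definition}\label{D1.1}
A solution exhibits \emph{multi-cluster flocking} if the particles can be divided into groups, possibly only one, such that in each group the mutual distances stay bounded and the velocities and temperatures converge to common limits.
\end{definition}

There are good reasons to expect at least that all velocities converge, on every digraph. In the isothermal case the model does nothing but average velocities, so their convex hull shrinks. Convergence does hold if $\phi$ is constant, since the system is then linear, and it holds for every $\phi$ if the graph is undirected \cite{HT}.

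We prove that this expectation is false, and that the long-time behavior on general digraphs can be essentially anything. Let $B$ be the closed unit ball of $(\R^2)^n$, and let
\begin{equation}\label{F}
F:B\to(\R^2)^n\ \text{ be continuous, with }\ \langle F(z),z\rangle<0\ \text{ on }\partial B.
\end{equation}
Any continuous vector field on a compact subset of a Euclidean space can be rescaled and extended to such an $F$. Our first result, Theorem \ref{T3.1}, states the following. For every $\eta>0$ there are a digraph with exactly three leaders and an open set of initial data on which
\[
\big(v_1(t),\dots,v_n(t)\big)=z(\tau)+O(\eta),\qquad
\Big\|\frac{dz}{d\tau}-F(z)\Big\|\le\eta,\qquad
\tau=\eps\log\Big(1+\frac t{t_0}\Big),
\]
for all $t\ge0$. Here $\eps,t_0>0$ are constants, and $z(0)$ can be any interior point of $B$. Taking for $F$ a field with a limit cycle, we obtain an open set of data for which neither $v_1(t)$ nor $x_1(t)/t$ converges (Corollary \ref{C3.1}). Another choice gives chaotic motion (Corollary \ref{C3.2}). All of this holds in particular for the classical Cucker--Smale model. Our second result, Theorem \ref{T4.1}, gives the same conclusions for \eqref{DTCS}, on the same digraph.

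The mechanism is as follows. When the leaders fly apart, distances grow linearly in time, and the rescaled positions $y_i\approx x_i/t$ obey a closed system. In equilibrium, the force that particle $j$ exerts on particle $i$ is proportional to $\|y_j-y_i\|^{-\alpha}(y_j-y_i)$. This force is less stiff along the link than across it. A particle that listens to two others thus takes a matrix-weighted average of their displacements, and a long chain of such averages can \emph{rotate} a displacement. Averaging the rotations by $+\pi/2$ and by $-\pi/2$ gives zero. In this way a particle can be tied to the leaders by purely attractive links and still feel no restoring force. Its position is then a neutral mode, which we drive by weak nonlinear links.

The result has three limitations. First, the digraphs are large, and the prescribed motion is small compared with the speed of the leaders. Second, $F$ is realized up to the error $\eta$, not exactly. Third, a digraph with three leaders has no spanning tree. On strongly connected digraphs we obtain the prescribed dynamics only on an arbitrarily long finite interval (Corollary \ref{C3.3}). We do not decide whether every digraph with a spanning tree flocks unconditionally for all $\beta<1/2$.

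Section \ref{sec:2} introduces the reduced model and reviews earlier work. Section \ref{sec:3} treats the continuous model and Section \ref{sec:4} the discrete one. Section \ref{sec:5} summarizes the results and lists open questions. Appendices \ref{A}, \ref{B} and \ref{C} contain the proofs of Proposition \ref{P3.2}, Corollary \ref{C3.2} and Corollary \ref{C3.3}.

\medskip
\noindent\textbf{Notation.} The symbol $\|\cdot\|$ stands for the Euclidean norm and the associated operator norm. We identify $\R^2$ with the plane of the first two coordinates in $\R^d$. The rotation of this plane by $\pi/2$ is $J$, and $\Psi(x):=\|x\|^{-\alpha}x$.

\section{Preliminaries}\label{sec:2}

\subsection{Leaders and followers}
An arc $e$ of a digraph goes from its sender $j(e)$ to its receiver $i(e)$, so $\chi_{ij}=1$ means that there is an arc from $j$ to $i$. Loops do not affect \eqref{TCS} or \eqref{DTCS}, and we ignore them. A \emph{leader} is a vertex that receives no arc. All other vertices are \emph{followers}. The next lemma is a standard barrier construction, and it allows parallel arcs.

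\begin{lemma}\label{L2.1}
Suppose that every follower is reachable from a leader, and let $0<a_-\le a_+$. There are $c_0>0$ and numbers $p_i$, with $p_i=0$ for leaders and $0<p_i<1$ for followers, such that
\[
\sum_{e:\,i(e)=i}a_e\,(p_i-p_{j(e)})\ge c_0
\]
for every follower $i$ and all weights $a_e\in[a_-,a_+]$. Consequently, if vectors $w_j$ satisfy $\|w_j\|\le\rho p_j$ for all $j$ and $\|w_i\|=\rho p_i>0$, then
\begin{equation}\label{barrier}
\Big\langle\frac{w_i}{\|w_i\|},\sum_{e:\,i(e)=i}a_e\,(w_{j(e)}-w_i)\Big\rangle\le-c_0\rho .
\end{equation}
\end{lemma}

\begin{proof}
Let $D_i$ be the distance from the set of leaders to $i$, let $E$ be the number of arcs, and put $p_i=1-\kappa^{D_i}$ with $0<\kappa<1$. Some arc into $i$ has $D_{j(e)}=D_i-1$. Hence the first sum is at least $\kappa^{D_i}(a_-/\kappa-Ea_+)$, which is positive for small $\kappa$. Inequality \eqref{barrier} follows from the Cauchy--Schwarz inequality.
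\end{proof}

In particular, for any positive weights, the linear map
\begin{equation}\label{Lap}
(w_i)\longmapsto\Big(\sum_{e:\,i(e)=i}a_e(w_i-w_{j(e)})\Big),\qquad w_\ell=0\text{ for leaders }\ell,
\end{equation}
is invertible. Indeed, apply \eqref{barrier} at a follower that maximizes $\|w_i\|/p_i$.

\subsection{A reformulation in self-similar variables}
Fix $t_0>0$ and set
\[
T:=t_0+t,\qquad s:=\log\frac T{t_0},\qquad y_i:=\frac{x_i}T,\qquad\mu:=\frac{T\phi(T)}N .
\]
With a prime denoting $d/ds$, the first two equations of \eqref{TCS} become
\begin{equation}\label{SS}
y_i'=v_i-y_i,\qquad
v_i'=\mu\sum_j\chi_{ij}\frac{\phi(T\|y_j-y_i\|)}{\phi(T)}\Big(\frac{v_j}{\theta_j}-\frac{v_i}{\theta_i}\Big).
\end{equation}
Since $\phi$ is monotone, the convergence in \eqref{RV} is locally uniform in $c\in(0,\infty)$. Taking $c=2$ and using monotonicity again, we see that $\phi(r)\to0$ and $r\phi(r)\to\infty$. So $\mu$ is large when $t_0$ is large, and we expect the velocities to relax quickly to values that make the sum in \eqref{SS} vanish. This leads to the reduced model below. It has some extra freedom, which will be removed in Proposition \ref{P3.2}.

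\begin{definition}\label{D2.1}
A \emph{network} in $\R^d$ is a finite digraph, possibly with parallel arcs, in which every follower is reachable from a leader, together with the following data:
\begin{itemize}
\item a vector $q_\ell$ for each leader $\ell$ and a \emph{force} $f_i\in\R^d$ for each follower $i$;
\item a \emph{weight} $a_e>0$ and an \emph{offset} $\xi_e\in\R^d$ for each arc $e$.
\end{itemize}
A \emph{configuration} is a family $y=(y_i)$ indexed by the followers, always extended by $y_\ell:=q_\ell$. We put
\[
r_e(y):=y_{j(e)}+\xi_e-y_{i(e)},
\]
and call $y$ \emph{regular} if all $r_e(y)$ are nonzero. For regular $y$, let $U(y)$ be the configuration determined by
\begin{equation}\label{U}
\sum_{e:\,i(e)=i}a_e\,\|r_e(y)\|^{-\alpha}\,r_e(U(y))+f_i=0\qquad\text{for all followers }i.
\end{equation}
The \emph{reduced model} is $y'=X(y):=U(y)-y$. We also put $X_\ell:=0$ for leaders.
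\end{definition}

By the invertibility of \eqref{Lap}, $U(y)$ is well defined, and it depends smoothly on $y$ and on the data. An ordinary digraph with vectors $q_\ell$ is regarded as a network with unit weights and no offsets or forces.

\subsection{Realization of a vector field}
Fix $F$ as in \eqref{F} and $\eta>0$. In the next definition, $n$ of the followers are \emph{marked} and carry the labels $1,\dots,n$.

\begin{definition}\label{D2.2}
A network \emph{$\eta$-realizes} $F$ if there are a number $\eps>0$, a linear map $Z=(Z_1,\dots,Z_n)$ from configurations to $(\R^2)^n$, an affine map $\iota$ with $Z\iota z=z$, and finitely many $C^1$ functions $G_k$, with the following properties. The set
\[
\K:=\{y:\ G_k(y)\le0\text{ for all }k\}
\]
is compact and consists of regular configurations. We have $G_k(\iota z)<0$ whenever $\|z\|<1$. For every $y\in\K$:
\begin{enumerate}
\item[(R1)] $\nabla G_k(y)\cdot X(y)<0$ whenever $G_k(y)=0$;
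\item[(R2)] $\alpha\|r_e(U(y))\|<\|r_e(y)\|$ for every arc $e$;
\item[(R3)] $Zy\in B$ and $\|ZX(y)-\eps F(Zy)\|<\eps\eta$;
\item[(R4)] $\|y_i-Z_iy\|<\eta$ and $\|U_i(y)-Z_iy\|<\eta$ for $i=1,\dots,n$.
\end{enumerate}
\end{definition}

Condition (R1) makes $\K$ a trapping region, and (R3)--(R4) say that the marked followers move according to $F$. Condition (R2) will allow us to replace weights by multiple copies of a particle. The inequalities involving $U$ or $X$ are strict and are imposed on compact sets. They therefore survive any sufficiently small uniform change of $U$ on $\K$, a fact we use repeatedly. We can also add stable variables.

\begin{lemma}\label{L2.2}
Let a network $\eta$-realize $F$. Suppose that the configurations of a second network are described by affine coordinates $(y,w_1,\dots,w_m)$. Here $y$ is a configuration of the first network that lists the positions (or the planar parts of the positions) of some followers, including the marked ones, and the $w_l$ are vectors. Assume that:
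\begin{enumerate}
\item[(i)] at all points $(y,0)$ with $y\in\K$, the second network is regular and satisfies \emph{(R1)--(R4)}, with the same $\eps$, $Z$ and $G_k$, regarded as functions of $y$;
\item[(ii)] its reduced model satisfies $\langle w_l,w_l'\rangle<0$ whenever $y\in\K$, $w_l\ne0$, and $\|w\|$ is below some fixed positive bound.
\end{enumerate}
Then the second network $\eta$-realizes $F$.
\end{lemma}

\begin{proof}
Add the functions $\|w_l\|^2-\delta^2$ to the list $(G_k)$, and replace $\iota z$ by $(\iota z,0)$. For small $\delta$, the new functions satisfy (R1) by (ii). The other conditions follow from (i) by continuity and compactness.
\end{proof}

\subsection{A review of previous results}
On the complete graph, the Cucker--Smale model flocks for all data when $\phi$ is not integrable \cite{CS,HL}. Shen \cite{Shen} obtained unconditional flocking for $\beta<1/2$ under hierarchical leadership. For general digraphs with a spanning tree, Dong and Qiu \cite{DQ} gave conditions that become more restrictive as the depth of the digraph grows. Their results were refined in \cite{Cotil}, extended to the TCS model in \cite{DHK}, and extended to intermittent and to singular communication in \cite{CCP,JKLS}. On the line, a spanning tree and a non-integrable weight suffice \cite{HLZ}. Multi-cluster flocking has been established for short-range weights on the complete graph, for example in \cite{CHHJK,HKPZ}. Hendrickx and Tsitsiklis \cite{HT} proved that every cut-balanced averaging system converges, which covers the isothermal velocities on all undirected graphs.

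Averaging systems with externally prescribed, time-dependent, non-symmetric weights can fail to converge \cite{Moreau}. In \eqref{TCS}, by contrast, the graph is fixed and the weights are produced by the solution itself. We know of no earlier solution of the Cucker--Smale model, on a fixed digraph and with the classical weight, whose velocities do not converge.

The idea of showing that a class of dissipative systems contains arbitrary dynamics goes back to Smale \cite{Smale} and Pol\'a\v cik \cite{Pol}. For neural and genetic networks it is carried out in \cite{FN,VR}. From this literature we take the general plan of creating slow modes and driving them by sums of ridge functions. In those network models one may choose couplings of both signs. Here all couplings are attractive and the only free parameter is the $0$--$1$ matrix $(\chi_{ij})$. Lemma \ref{L3.1} is what overcomes this restriction.

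We use one external result, due to Leshno, Lin, Pinkus and Schocken \cite{LLPS}: \emph{if $\varphi\in C(\R)$ is not a polynomial, then the linear combinations of the functions $\varphi\circ\psi$, with $\psi:\R^m\to\R$ affine, are dense in $C(Q)$ for every compact $Q\subset\R^m$.}

\section{Emergent dynamics of the continuous model}\label{sec:3}

The proof of the main theorem has three steps.
\begin{itemize}
\item We build a linear system with $2n$ neutral modes, all other modes being stable.
\item We add weak nonlinear arcs to obtain a network that realizes $F$, and then convert it into an ordinary digraph.
\item We show that solutions of \eqref{TCS} follow the reduced model for all time.
\end{itemize}

\subsection{A neutral linear circuit}\label{sec:3.1}
In this subsection we work in the plane. Set
\[
b:=1-\frac\alpha2,\qquad\sigma:=\frac{\alpha}{2-\alpha}\in(0,1),\qquad\text{so that }\ b\sigma=\frac\alpha2 .
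\]
Let $\bu$ be a unit vector and $L$ a large number. Consider an arc from $j$ to $i$ with offset $L\bu$ and weight $aL^\alpha$, and add the force $-aL\bu$ to $f_i$. Write $\Delta=y_j-y_i$ and $\Delta'=X_j-X_i$. The total contribution to \eqref{U} is
\begin{equation}\label{arc}
a\Big\|\bu+\frac\Delta L\Big\|^{-\alpha}(L\bu+\Delta+\Delta')-aL\bu
\ \longrightarrow\ a\big(\Delta'+\Delta-\alpha\langle\bu,\Delta\rangle\bu\big)\qquad(L\to\infty).
\end{equation}
Both sides are affine in $\Delta'$, and the coefficients converge uniformly for bounded $\Delta$.

Now let $R$ be a symmetric $2\times2$ matrix with trace zero and $\|R\|\le1$. Take two arcs of the above kind along orthonormal eigenvectors of $R$. For the eigenvalue $\pm\|R\|$ use $a(1\mp\|R\|)/2$ in place of $a$, and omit an arc whose weight is zero. The two limits in \eqref{arc} add up to
\begin{equation}\label{channel}
a\big(\Delta'+b\Delta+b\sigma R\Delta\big).
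\end{equation}
We call this limit object a \emph{channel} of type $(a,R)$ from $j$ to $i$. A \emph{circuit} is a finite set of nodes joined by channels. The equation of a node says that the terms \eqref{channel} of its incoming channels add up to zero.

On functions of the form $y_ie^{\lambda s}$ with $\lambda\in\mathbb C\setminus\{-b\}$, the expression \eqref{channel} acts as multiplication of $\Delta$ by
\[
a\,(b+\lambda)(I+\nu R),\qquad\nu=\nu(\lambda):=\frac{b\sigma}{b+\lambda}.
\]
Note that $\nu(0)=\sigma$.

A \emph{filter} is an acyclic circuit with two terminals, the \emph{ground} and the \emph{input}, which receive no channels, and with inner nodes, one of which is the \emph{output}. We require that each inner node be reachable from the input and that its incoming channels satisfy
\begin{equation}\label{normal}
\sum a=1,\qquad\sum aR=0 .
\end{equation}
The equation of an inner node then reads $y_i=\sum a(I+\nu R)y_j$, where the matrices $a(I+\nu R)$ add up to $I$. By induction along the circuit,
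\[
y_{\rm out}-y_{\rm ground}=H(\nu)\,(y_{\rm in}-y_{\rm ground})
\]
for a polynomial $H$ with real $2\times2$ matrix coefficients, the \emph{transfer function} of the filter. Let $\cC$ be the set of all positive multiples of transfer functions.

\begin{lemma}\label{L3.1}
The set $\cC$ has the following properties.
\begin{enumerate}
\item It is closed under sums and products, and it contains $I+\nu R$ for every $R$ as above.
\item It contains $g(\nu)I$, where $g$ is a real polynomial with $g(0)=1$, with a simple zero at $\sigma$, and with no zero in the complex disc $|\nu|<\sigma$.
\item Every real $2\times2$ matrix equals $H(\sigma)$ for some $H\in\cC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take two filters with a common ground. Using the output of one as the input of the other multiplies the transfer functions. If instead they have a common input, and a new output receives channels $(a,0)$ and $(1-a,0)$ from the two old outputs, we get a convex combination. So $\cC$ is closed under products and sums. A single inner node with a channel $(\frac12,R)$ from the input and a channel $(\frac12,-R)$ from the ground has transfer function $\frac12(I+\nu R)$.

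(2) Let $R_1=\operatorname{diag}(1,-1)$ and $R_2=JR_1$. Both are symmetric with trace zero and norm one, and $R_2R_1=J$. For $|\kappa|\le1$,
\[
(I+\kappa\nu R_2)(I+\nu R_1)+(I-\kappa\nu R_2)(I-\nu R_1)=2(I+\kappa\nu^2J),
\]
so $I+\kappa\nu^2J\in\cC$. Choose an integer $m\ge2$ so large that $\kappa:=\sigma^{-2}\tan\frac\pi{2m}\le1$, and put $H_\pm:=(I\pm\kappa\nu^2J)^m\in\cC$. Since $J^2=-I$,
\[
\tfrac12(H_++H_-)=g(\nu)I,\qquad
g(\nu):=\tfrac12\big[(1+\mathrm i\kappa\nu^2)^m+(1-\mathrm i\kappa\nu^2)^m\big].
\]
Write $x=\kappa\nu^2$. If $g(\nu)=0$, then $|1+\mathrm ix|=|1-\mathrm ix|$, so $x$ is real. For real $x$ we have
\[
g=(1+x^2)^{m/2}\cos(m\arctan x).
\]
Hence every zero satisfies $|x|\ge\tan\frac\pi{2m}=\kappa\sigma^2$, and $\nu=\sigma$ is a simple zero.

(3) The matrix $I\pm\kappa\sigma^2J$ is a positive multiple of the rotation by $\pm\frac\pi{2m}$. So $H_\pm(\sigma)$ is a positive multiple of $\pm J$. The set $\{H(\sigma):H\in\cC\}$ is closed under sums, products and positive multiples, and it contains $J^2=-I$. It is therefore a real algebra. It contains $I$, $J$, $I+\sigma R_1$ and $I+\sigma R_2$, which span all $2\times2$ matrices.
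\end{proof}

Next we close the loop. Consider a circuit in which one node, labelled $0$, is fixed at the origin and all other nodes are reachable from it. If an external force $f_i$ is added to the equation of each node $i\ne0$, the equations take the form
\begin{equation}\label{lin}
My'+Sy=f .
\end{equation}
Here $M$ is of the type \eqref{Lap}, hence invertible. We put $A:=-M^{-1}S$.

\begin{lemma}\label{L3.2}
There is $\gamma>0$, depending only on $\alpha$, with the following property. Let finitely many linear maps $\Lambda_e:(\R^2)^n\to\R^2$ and indices $i(e)\in\{1,\dots,n\}$ be given. Then there is a circuit as above, with marked nodes $1,\dots,n$ and unmarked nodes $j(e)$, such that:
\begin{enumerate}
\item $\ker A$ is the range of a linear map $\iota$ on $(\R^2)^n$ with
\[
(\iota z)_i=z_i\quad(i=1,\dots,n),\qquad(\iota z)_{j(e)}-z_{i(e)}=\rho_e\Lambda_ez\quad\text{for some }\rho_e>0;
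\]
\item the eigenvalue $0$ of $A$ is semisimple, and all other eigenvalues have negative real part;
\item if $\iota Z$ denotes the spectral projection onto $\ker A$, then $ZM^{-1}f=\gamma(f_1,\dots,f_n)$ for every $f$ supported on the marked nodes.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L3.1}(2), some filter has transfer function $c\,g(\nu)I$ with $c>0$. For each marked node $i$, take a copy of this filter with ground $i$ and input $0$, and add a channel $(1,0)$ from its output to $i$. This is the only channel that $i$ receives.

Next, fix $e$ and write $i=i(e)$ and $z_0=0$. There are $2\times2$ matrices $\Lambda_{e,j}$ with
\[
\Lambda_ez=\sum_{0\le j\le n,\ j\ne i}\Lambda_{e,j}(z_j-z_i).
\]
For each such $j$, Lemma \ref{L3.1}(3) provides a filter whose transfer function equals $c_j\Lambda_{e,j}$ at $\sigma$, with $c_j>0$. Attach it with ground $i$ and input $j$. Let a new node $j(e)$ receive the channels $(\rho_e/c_j,0)$ from the outputs of these filters, where $\rho_e$ is fixed by $\sum_j\rho_e/c_j=1$.

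All nodes are reachable from $0$. The unmarked nodes other than $0$ satisfy \eqref{normal}, and no cycle passes through these nodes alone. So the corresponding block of $\lambda M+S$ is block triangular with diagonal blocks $(b+\lambda)I$. Let $\lambda\ne-b$, and let $f$ be supported on the marked nodes. In the system $(\lambda M+S)y=f$, the unmarked components are then linear functions of the marked ones. After eliminating them, we are left with
\begin{equation}\label{Schur}
c\,(b+\lambda)\,g(\nu)\,y_i=f_i,\qquad i=1,\dots,n .
\end{equation}
If $N_0$ is the number of nodes other than $0$, it follows that
\[
\det(\lambda M+S)=(b+\lambda)^{2N_0}\big(c\,g(\nu(\lambda))\big)^{2n}\qquad(\lambda\ne-b).
\]

At $\lambda=0$ we have $\nu=\sigma$ and $g(\sigma)=0$. So with $f=0$ the marked components are free, and (1) follows from the construction of the nodes $j(e)$. The determinant vanishes to order $2n=\dim\ker A$ at $0$, so this eigenvalue is semisimple. If $\operatorname{Re}\lambda\ge0$ and $\lambda\ne0$, then $|\nu(\lambda)|<\sigma$ and the determinant does not vanish. This proves (2).

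Finally, $\lambda(\lambda M+S)^{-1}=\lambda(\lambda-A)^{-1}M^{-1}\to\iota ZM^{-1}$ as $\lambda\to0$. Comparing with \eqref{Schur}, we obtain (3) with
\[
\gamma=\lim_{\lambda\downarrow0}\frac{\lambda}{c\,(b+\lambda)\,g(\nu(\lambda))}.
\]
This number is finite and positive, because $g>0$ on $[0,\sigma)$ and the zero at $\sigma$ is simple.
\end{proof}

\subsection{Realization by a digraph}
The neutral modes will be driven by arcs of small weight. The next lemma shows that such arcs can produce any force.

\begin{lemma}\label{L3.3}
Every continuous map $B\to\R^2$ is a uniform limit of finite sums
\[
z\longmapsto\sum_ea_e\Psi(\xi_e+\Lambda_ez),
\]
where $a_e>0$, the $\Lambda_e$ are linear, and $\|\xi_e+\Lambda_ez\|\ge1$ for all $z$.
\end{lemma}

\begin{proof}
For a unit vector $\bu\in\R^2$ and a real affine function $\psi$,
\[
\Psi\big(\bu+\psi(z)J\bu\big)+\Psi\big(\bu-\psi(z)J\bu\big)=2\big(1+\psi(z)^2\big)^{-\alpha/2}\,\bu ,
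\]
and both arguments have norm at least one. Let $\bu$ run over the coordinate vectors and their negatives. In each component we then obtain all real linear combinations of the functions $(1+\psi^2)^{-\alpha/2}$. These are dense by \cite{LLPS}.
\end{proof}

\begin{proposition}\label{P3.1}
For every $F$ as in \eqref{F} and every $\eta>0$, there is a network in $\R^2$, with a single leader at the origin, that $\eta$-realizes $F$.
\end{proposition}

\begin{proof}
We may decrease $\eta$, so assume that $\langle F(z),z\rangle<-\eta$ on $\partial B$. Then (R3) implies (R1) for the function $\|Zy\|^2-1$. By Lemma \ref{L3.3}, there are finitely many $a_e$, $\xi_e$, $\Lambda_e$ and $i(e)$ such that the field
\[
\widetilde F_i(z):=\gamma\sum_{e:\,i(e)=i}a_e\Psi(\xi_e+\Lambda_ez),\qquad i=1,\dots,n,
\]
satisfies $\|\widetilde F-F\|<\eta$ on $B$.

Take the circuit of Lemma \ref{L3.2}, and replace each channel by its arcs and forces with a large parameter $L$, as in Section \ref{sec:3.1}. For each index $e$, add a \emph{weak arc} from $j(e)$ to $i(e)$ with offset $\rho_e\xi_e$ and weight $\eps a_e\rho_e^{\alpha-1}$. This is our network, with leader $0$. We choose first $\eps$ and then $L$.

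\medskip\noindent$\bullet$ (The limit field). For a weak arc,
\[
r_e(\iota z)=\rho_e(\xi_e+\Lambda_ez),\qquad r_e(U)=r_e(y)+X_{j(e)}-X_{i(e)} .
\]
In particular $\|r_e(\iota z)\|\ge\rho_e$. By \eqref{arc}, near $\iota(B)$ the equations \eqref{U} converge, as $L\to\infty$, to
\begin{equation}\label{limit}
MX+Sy=\eps\,\cN(y)-\eps D(y)X .
\end{equation}
Here $D$ is a smooth matrix function that does not depend on $\eps$. The vector $\cN(y)$ is supported on the marked nodes, with
\[
\cN_i(y)=\sum_{e:\,i(e)=i}a_e\rho_e^{\alpha-1}\Psi(r_e(y)),
\]
the sum being over the weak arcs. Since $\Psi$ is homogeneous of degree $1-\alpha$, Lemma \ref{L3.2}(3) gives
\begin{equation}\label{drive}
ZM^{-1}\cN(\iota z)=\widetilde F(z).
\end{equation}
For small $\eps$, equation \eqref{limit} has a unique solution $X=X_\eps(y)$.

\medskip\noindent$\bullet$ (Choice of $\eps$). The space $\ker Z$ is the stable subspace of $A$. Choose a positive definite quadratic form $Q$ on it with $\nabla Q(w)\cdot Aw\le-c_1Q(w)$ for some $c_1>0$. Set
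\[
G_1(y):=\|Zy\|^2-1,\qquad G_2(y):=Q(y-\iota Zy)-\eps .
\]
The resulting set $\K$ is compact, and $G_1,G_2$ are negative at $\iota z$ for $\|z\|<1$. For $y\in\K$ write $z=Zy$ and $w=y-\iota z$. Then $w=O(\eps^{1/2})$ and $Sy=Sw$. So \eqref{limit} gives $X_\eps=O(\eps^{1/2})$, and then
\[
X_\eps(y)=Aw+\eps M^{-1}\cN(\iota z)+O(\eps^{3/2}).
\]
Since $ZA=0$, it follows from \eqref{drive} that
\[
ZX_\eps(y)=\eps\widetilde F(z)+O(\eps^{3/2}),\qquad
\nabla G_2(y)\cdot X_\eps(y)\le-c_1Q(w)+O(\eps^{3/2}).
\]
For small $\eps$, this gives (R3) and (R1) for the field $X_\eps$. Condition (R4) holds because $w$ and $X_\eps$ are $O(\eps^{1/2})$. For a weak arc, $r_e(y)$ and $r_e(y+X_\eps)$ are both within $O(\eps^{1/2})$ of $r_e(\iota z)$. As $\alpha<1$, (R2) holds for these arcs. We fix such an $\eps$.

\medskip\noindent$\bullet$ (Choice of $L$). As $L\to\infty$, the field $X$ of the network converges to $X_\eps$ uniformly on $\K$. So the conditions just verified hold for $X$ when $L$ is large. For an arc that belongs to a channel, $\|r_e(y)\|$ and $\|r_e(U(y))\|$ are both $L+O(1)$. Hence $\K$ consists of regular configurations, and (R2) holds for these arcs as well.
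\end{proof}

\begin{proposition}\label{P3.2}
Suppose that a network in $\R^2$ with a single leader at the origin $\eta$-realizes $F$. Then, for every $d\ge2$, there is an ordinary digraph with exactly three leaders that $\eta$-realizes $F$ in $\R^d$. Moreover, on its set $\K$ we have $y_i\ne q_\ell$ for all followers $i$ and leaders $\ell$.
\end{proposition}

\begin{proof}
Offsets are produced by relay particles, forces by distant particles, and weights by multiple copies. The details are in Appendix \ref{A}.
\end{proof}

\subsection{A priori temperature and velocity estimates}
The first estimate is the maximum principle for temperatures; compare \cite[Lemmas 3.1 and 4.1]{DHK}.

\begin{lemma}\label{L3.4}
Let $0<\delta<1$, and suppose that all initial temperatures lie in $[1-\delta,1+\delta]$. Then the solution of \eqref{TCS} is global, and all temperatures stay in this interval. The same holds for \eqref{DTCS} if $h\zeta(0)\le(1-\delta)^2$.
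\end{lemma}

\begin{proof}
We have $1/\theta_i-1/\theta_j=(\theta_j-\theta_i)/(\theta_i\theta_j)$. So the rate of change of $\theta_i$ is a combination of the differences $\theta_j-\theta_i$ with nonnegative coefficients. This gives the maximum principle for \eqref{TCS}. The coefficients add up to at most $\zeta(0)/(1-\delta)^2$, so $\theta_i[k+1]$ is a convex combination of the $\theta_j[k]$. The velocity equation is linear with bounded coefficients, so solutions are global.
\end{proof}

For the rest of the paper, fix a digraph given by Propositions \ref{P3.1} and \ref{P3.2}. For configurations $y,v$ and a follower $i$, put
\[
\cL_i(y,v):=\sum_{j\ne i}\chi_{ij}\|y_j-y_i\|^{-\alpha}(v_j-v_i),
\]
where $y_\ell=v_\ell=q_\ell$ for leaders. Then $\cL_i(y,U(y))=0$. On $\K$, the coefficients $\|y_j-y_i\|^{-\alpha}$ of the arcs lie in a fixed interval $[a_-,a_+]$. Take $p_i$ and $c_0$ from Lemma \ref{L2.1}. For $\rho>0$ define the compact set
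\[
\cR:=\big\{(y,v):\ G_k(y)\le0\text{ for all }k,\quad\|v_i-U_i(y)\|\le\rho p_i\text{ for all followers }i\big\}.
\]
Let $\cR^\circ$ be the open set on which all these inequalities are strict. The next lemma is a Tikhonov-type estimate, stated so that it applies to both models.

\begin{lemma}\label{L3.5}
There are $\rho,\omega,\mu_0>0$ with the following property. Let $(y(s),v(s))$ be a continuous, piecewise $C^1$ curve on an interval starting at $s=0$, with $(y(0),v(0))\in\cR^\circ$. Assume that whenever the curve lies in $\cR$ during $[0,s]$, its left derivatives at $s$ satisfy
\begin{equation}\label{approx}
\|y'-(v-y)\|\le\omega,\qquad\Big\|\frac{v_i'}{\mu}-\cL_i(y,v)\Big\|\le\omega\quad\text{for all followers }i,
\end{equation}
with some number $\mu=\mu(s)\ge\mu_0$. Then the curve stays in $\cR^\circ$, and $z(\tau):=Zy(\tau/\eps)$ stays in $B$ and satisfies
\[
\Big\|\frac{dz}{d\tau}-F(z)\Big\|\le\eta,\qquad\|y_i-z_i\|\le\eta,\qquad\|v_i-z_i\|\le\eta\qquad(i=1,\dots,n).
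\]
\end{lemma}

\begin{proof}
In $\cR$, the first inequality in \eqref{approx} gives $\|y'-X(y)\|\le\sqrt N\rho+\omega$. Choose $\rho$ and $\omega\le c_0\rho/2$ so small that (R1) and (R3) remain true when $X(y)$ is changed by at most this amount, and (R4) remains true when $U_i(y)$ is changed by at most $\rho$. Let $C$ be a bound for $\|DU_i(y)\,y'\|$ under these conditions, and take $\mu_0>2C/(c_0\rho)$.

Suppose that the curve leaves $\cR^\circ$ for the first time at $s$. At that time one of the inequalities that define $\cR$ is an equality, and its left side has a nonnegative left derivative. By our choice of $\rho$ and $\omega$, this is impossible for the functions $G_k$. So, with $w:=v-U(y)$, we have $\|w_i\|=\rho p_i$ for some follower $i$. Since $\cL_i(y,U(y))=0$,
\[
\cL_i(y,v)=\sum_{j\ne i}\chi_{ij}\|y_j-y_i\|^{-\alpha}(w_j-w_i),
\]
where $w_\ell=0$ for leaders. By \eqref{barrier} and \eqref{approx},
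\[
\frac d{ds}\|w_i\|\le\mu(-c_0\rho+\omega)+C<0 ,
\]
a contradiction. So the curve stays in $\cR^\circ$, and the estimates follow from the perturbed forms of (R3) and (R4).
\end{proof}

\subsection{Emergence of prescribed dynamics}
We can now prove the main result. Below, $Z$ acts on the positions of the followers.

\begin{theorem}\label{T3.1}
Let $d\ge2$, let $\phi$ satisfy \eqref{RV} with $0<\alpha<1$, let $F$ satisfy \eqref{F}, and let $\eta>0$. There are a digraph with exactly three leaders, numbers $\eps,t_0>0$, a linear map $Z$, and an open set $\mathcal O\subset\R^{Nd}\times\R^{Nd}\times(0,\infty)^N$ such that the following assertions hold.
\begin{enumerate}
\item For every solution of \eqref{TCS} with initial data in $\mathcal O$, the curve
\[
z(\tau):=Z\Big(\frac{x(t)}{t_0+t}\Big),\qquad\tau=\eps\log\Big(1+\frac t{t_0}\Big),
\]
stays in $B$. For all $t\ge0$ and $i=1,\dots,n$,
\begin{equation}\label{main}
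\Big\|\frac{dz}{d\tau}-F(z)\Big\|\le\eta,\qquad
\|v_i(t)-z_i(\tau)\|\le\eta,\qquad
\Big\|\frac{x_i(t)}{t_0+t}-z_i(\tau)\Big\|\le\eta .
\end{equation}
\item There is a continuous map that assigns to each $z^0$ with $\|z^0\|<1$ an isothermal datum in $\mathcal O$ with $z(0)=z^0$.
\end{enumerate}
The digraph, $\eps$ and $Z$ depend only on $\alpha$, $d$, $F$ and $\eta$.
\end{theorem}

\begin{proof}
Take the digraph fixed above and the constants of Lemma \ref{L3.5}. Let $\mathcal O$ be the set of data such that the followers satisfy $(x/t_0,v)\in\cR^\circ$, and
\[
\|x_\ell/t_0-q_\ell\|<\delta,\qquad\|v_\ell-q_\ell\|<\delta,\qquad|\theta_i-1|<\delta
\]
for all leaders $\ell$ and all particles $i$. This set is open. We choose $\delta$ small and $t_0$ large.

Consider a solution that starts in $\mathcal O$. By Lemma \ref{L3.4}, $|\theta_i-1|\le\delta$ for all time. The velocity of a leader is constant, and $x_\ell(t)/T$ is a convex combination of $x_\ell(0)/t_0$ and $v_\ell$. So the rescaled position and the velocity of each leader stay within $\delta$ of $q_\ell$.

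While the followers are in $\cR$, the velocities are bounded and the rescaled lengths of all arcs lie in a compact subset of $(0,\infty)$. By the locally uniform convergence in \eqref{RV}, the sum in \eqref{SS} then differs from $\cL_i(y,v)$ by at most $\omega/2$, provided that $\delta$ is small and $t_0$ is large. For large $t_0$ we also have $T\phi(T)/N\ge\mu_0$ for all $T\ge t_0$. Thus \eqref{approx} holds, and Lemma \ref{L3.5} gives (1).

For (2), give the followers the positions $t_0\,\iota z^0$ and the velocities $U(\iota z^0)$. Give each leader the position $t_0q_\ell$ and the velocity $q_\ell$, and set all temperatures equal to $1$.
\end{proof}

\begin{corollary}[Failure of multi-cluster flocking]\label{C3.1}
There are a digraph with three leaders and a nonempty open set of initial data for \eqref{TCS} on which neither $v_1(t)$ nor $x_1(t)/t$ converges. The same is true in the phase space of the classical Cucker--Smale model.
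\end{corollary}

\begin{proof}
Take $n=1$, $F(z)=Jz+(\frac14-\|z\|^2)z$ and $\eta=0.01$. The data in $\mathcal O$ with $0.4<\|z(0)\|<0.6$ form an open set that contains isothermal data. The radial component of $F$ equals $0.036$ on the inner circle of this annulus and $-0.066$ on the outer circle. So $z$ stays in the annulus, and its polar angle increases at a rate of at least $0.9$. By \eqref{main}, $v_1(t)$ and $x_1(t)/(t_0+t)$ stay within $0.01$ of this rotating point.
\end{proof}

\begin{corollary}[Chaos]\label{C3.2}
There are a digraph with three leaders and a continuous one-parameter family of isothermal data with the following property. For every sequence of signs $(\varsigma_k)_{k\ge0}$, the family contains a datum whose solution satisfies:
\begin{enumerate}
\item the planar part of $v_1(t)$ has a continuous polar angle $\vartheta(t)$, with $|\vartheta(0)|<1$ and $\vartheta(t)\to\infty$;
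\item the first coordinate of $v_2(t)$ has the sign $\varsigma_k$ whenever $\vartheta(t)\in[2\pi k+1,2\pi k+2]$.
\end{enumerate}
\end{corollary}

\begin{proof}
See Appendix \ref{B}.
\end{proof}

\begin{corollary}[Arbitrary transients on strongly connected digraphs]\label{C3.3}
Let $F$ and $\eta$ be as in Theorem \ref{T3.1}, and let $\tau_*>0$. There are a strongly connected digraph and $t_0>0$ such that, for every $\|z^0\|<1$, some isothermal solution of \eqref{TCS} has $z(0)=z^0$ and satisfies \eqref{main} for $0\le\tau\le\tau_*$.
\end{corollary}

\begin{proof}
See Appendix \ref{C}.
\end{proof}

\begin{remark}
These phenomena do not need large velocities. If $(x,v,\theta)$ solves \eqref{TCS} with the weights $\phi(c\,\cdot)$ and $\zeta(c\,\cdot)$, then $(cx,cv,\theta)$ solves it with $\phi$ and $\zeta$. The weight $\phi(c\,\cdot)$ satisfies \eqref{RV} with the same $\alpha$. So Corollaries \ref{C3.1} and \ref{C3.2} hold on the same digraphs with an arbitrarily small initial velocity diameter.
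\end{remark}

\section{Emergent dynamics of the discrete model}\label{sec:4}

Given a solution of \eqref{DTCS}, let $x(t)$ and $v(t)$ be the piecewise linear functions with $x(kh)=x[k]$ and $v(kh)=v[k]$. Derivatives at the grid points are understood as left derivatives.

\begin{theorem}\label{T4.1}
Let $0<h<1/\zeta(0)$. Then Theorem \ref{T3.1} holds for the interpolated solutions of \eqref{DTCS}, with the same digraph, the same $\eps$ and the same $Z$. Consequently, Corollaries \ref{C3.1} and \ref{C3.2} hold for \eqref{DTCS}.
\end{theorem}

\begin{proof}
Define $\mathcal O$ as in the proof of Theorem \ref{T3.1}, with $\delta$ so small that also $h\zeta(0)\le(1-\delta)^2$. By Lemma \ref{L3.4}, the temperatures stay within $\delta$ of $1$. The leaders move on straight lines as before.

Let $kh<t\le(k+1)h$, and suppose that the followers are in $\cR$ up to time $t$. Put $T_k=t_0+kh$ and $y[k]=x[k]/T_k$. In the variable $s$, the interpolated solution satisfies
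\[
y'=v[k]-y,\qquad v_i'=\mu\,\mathcal A_i[k],\qquad\mu:=\frac{T\phi(T_k)}N,
\]
where
\[
\mathcal A_i[k]:=\sum_j\chi_{ij}\frac{\phi(T_k\|y_j[k]-y_i[k]\|)}{\phi(T_k)}\Big(\frac{v_j[k]}{\theta_j[k]}-\frac{v_i[k]}{\theta_i[k]}\Big).
\]
As in the continuous case, for small $\delta$ and large $t_0$ we have
\[
\|\mathcal A_i[k]-\cL_i(y[k],v[k])\|\le\frac\omega2,\qquad\mu\ge\frac{T_k\phi(T_k)}N\ge\mu_0 .
\]
In particular $\mathcal A_i[k]$ is bounded. Hence, with a constant $C$ that does not depend on $k$ or $t_0$,
\[
\|v(t)-v[k]\|\le Ch\,\phi(t_0),\qquad\|y(t)-y[k]\|\le\frac{Ch}{t_0}.
\]
Both bounds tend to zero as $t_0\to\infty$, and $\cL_i$ is uniformly continuous on $\cR$. So \eqref{approx} holds for large $t_0$, and Lemma \ref{L3.5} gives assertion (1) of Theorem \ref{T3.1}. Assertion (2) holds with the same data as before.

The proofs of Corollaries \ref{C3.1} and \ref{C3.2} use only these two assertions and the continuous dependence of solutions on the initial data. They therefore apply unchanged.
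\end{proof}

\section{Conclusion}\label{sec:5}

We have shown that the continuous and discrete TCS models, and in particular the classical Cucker--Smale model, can follow any finite-dimensional dynamics with any prescribed accuracy. This holds for every Cucker--Smale exponent $0<\beta<1/2$, in every dimension $d\ge2$, on open sets of initial data. For long-range weights, the questions about multi-cluster flocking and about the spatial structure of limit states therefore have no answer valid on all digraphs: the rescaled positions $x_i/t$ need not have a limit, and they can move chaotically. A positive theory must restrict the digraph or the data.

Several questions remain. Our digraphs are large, and the smallest number of particles for which velocities can fail to converge is unknown to us. We do not know whether two leaders suffice, or whether the oscillations can be comparable in size to the velocity diameter. The construction uses $\alpha<1$ in the relay particles and in (R2), and $d\ge2$ in the rotations. Finally, Corollary \ref{C3.3} covers only finite times. It would be interesting to know whether a strongly connected digraph can sustain such dynamics forever when $\beta<1/2$.

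\appendix

\section{Proof of Proposition \ref{P3.2}}\label{A}

We modify the network four times and check the hypotheses of Lemma \ref{L2.2} each time. Every follower remains reachable from a leader throughout. We need one formula. For fixed points $y_j$, vectors $U_j$ and weights $a_j>0$, let
\[
\mathcal U(p):=\sum_j\pi_j(p)\,U_j,\qquad\pi_j(p):=\frac{a_j\|y_j-p\|^{-\alpha}}{\sum_la_l\|y_l-p\|^{-\alpha}} .
\]
Differentiation gives
\begin{equation}\label{DU}
D\mathcal U(p)=\alpha\sum_j\pi_j(p)\,\frac{(U_j-\mathcal U(p))(y_j-p)^{\top}}{\|y_j-p\|^2},
\qquad\text{so}\qquad
\|D\mathcal U(p)\|\le\alpha\max_j\frac{\|U_j-\mathcal U(p)\|}{\|y_j-p\|}.
\end{equation}

\medskip\noindent$\bullet$ (Step 1: the dimension). Regard the network as a network in $\R^d$, and let $w_i$ be the component of $y_i$ orthogonal to the plane. All offsets, all forces and the leader lie in the plane. By uniqueness in \eqref{U}, so does $U(y)$. Thus $w_i'=-w_i$, and at $w=0$ we have the old network. Lemma \ref{L2.2} applies.

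\medskip\noindent$\bullet$ (Step 2: removal of offsets). Consider an arc from $j$ to $i$ with weight $a$ and offset $\xi\ne0$. Replace it by a new follower $r$ with force $\Psi(\xi)$, an arc from $j$ to $r$ of weight $1$, and an arc from $r$ to $i$ of weight $a$. Both new arcs have offset zero. Do this for all arcs with nonzero offset.

Use $w_r:=y_r-y_j-\xi$ as a new coordinate. Equation \eqref{U} for $r$ reads
\[
U_r-U_j=\frac{\|\xi+w_r\|^\alpha}{\|\xi\|^\alpha}\,\xi ,
\]
and therefore
\[
w_r'=\Big(\frac{\|\xi+w_r\|^\alpha}{\|\xi\|^\alpha}-1\Big)\xi-w_r
=\alpha\frac{\langle\xi,w_r\rangle}{\|\xi\|^2}\,\xi-w_r+O(\|w_r\|^2).
\]
Since $\alpha<1$, hypothesis (ii) holds.

At $w=0$ we have $y_r=y_j+\xi$ and $U_r=U_j+\xi$. So the old followers have their old velocities, and the arc from $r$ to $i$ inherits regularity and (R2) from the arc that it replaces. For the arc from $j$ to $r$, both $r_e(y)$ and $r_e(U)$ equal $-\xi$. Thus hypothesis (i) holds too.

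\medskip\noindent$\bullet$ (Step 3: removal of forces). Let $\bu_1,\bu_2,\bu_3$ be unit vectors in the plane with sum zero, and let $L$ be a new large parameter. Introduce three leaders with $q_k=-2L\bu_k$. The old leader $0$ becomes a follower that listens to these three leaders. Add followers $b_1,b_2,b_3$, where $b_k$ listens to the two leaders other than the $k$-th. All these arcs have weight one.

The forces lie in the plane, so we can write $f_i=\sum_kc_{ik}\bu_k$ with $c_{ik}>0$. For each old follower $i$, delete its force and add an arc from each $b_k$ to $i$ with weight $c_{ik}L^{\alpha-1}$.

The new coordinates are $w_0:=y_0$ and $w_k:=y_{b_k}-L\bu_k$. The velocity of each of the four new followers is a function $\mathcal U$ of its own position alone. The origin is the center of the triangle of leaders, and $L\bu_k$ is the midpoint of one of its sides. By symmetry, these points are fixed points of the respective functions $\mathcal U$. By \eqref{DU}, the derivative there has norm at most $\alpha<1$. This gives hypothesis (ii).

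At $w=0$, the follower $0$ has position and velocity zero, as the old leader had. The arc from $b_k$ contributes
\[
c_{ik}\Big\|\bu_k-\frac{y_i}L\Big\|^{-\alpha}\Big(\bu_k-\frac{U_i}L\Big)
\]
to the equation of $i$. As $L\to\infty$, the linear system for the velocities of the old followers thus converges to the old system, uniformly on $\K$. So for large $L$, conditions (R1), (R3), (R4), and (R2) for the old arcs, hold at $w=0$. For each new arc, the ratio $\|r_e(U)\|/\|r_e(y)\|$ equals $1$ or tends to $1$. This gives hypothesis (i).

For large $L$, and for small $\delta$ in Lemma \ref{L2.2}, all followers lie in the ball of radius $3L/2$, whereas $\|q_k\|=2L$. The next step moves positions by an arbitrarily small amount, so this proves the last assertion of the proposition.

\medskip\noindent$\bullet$ (Step 4: removal of weights). There are now no offsets and no forces, so we may merge parallel arcs. A small change of the weights preserves (R1)--(R4), so we may assume that they are rational. Multiplying all weights that enter one follower by the same number does not change $U$. Hence we may assume that the weights are positive integers $k_{ij}$. The arcs that leave a leader enter only $0,b_1,b_2,b_3$, and we keep their weights equal to one.

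Let $m=\max k_{ij}$. Replace each follower $i$ by copies $(i,1),\dots,(i,m)$. If $i$ listened to a follower $j$, every copy of $i$ listens to $(j,1),\dots,(j,k_{ij})$. If $i$ listened to a leader, so does every copy. All weights are one, so this is an ordinary digraph with three leaders. We identify $(i,1)$ with $i$ and use the new coordinates
\[
w_{i,l}:=y_{(i,l)}-y_{(i,1)},\qquad2\le l\le m .
\]
At $w=0$, every copy of $i$ has the old velocity $U_i(y)$, by uniqueness in \eqref{U}. This gives hypothesis (i).

All copies of $i$ have the same senders. At a given configuration their velocities are therefore values of one function, $U_{(i,l)}=\mathcal U(y_{(i,l)})$, formed with the current positions and velocities of those senders. By \eqref{DU} and (R2), $\|D\mathcal U(y_i)\|<1$ at $w=0$, uniformly for $y\in\K$. By continuity there is $\kappa<1$ such that, for small $w$, we have $\|D\mathcal U\|\le\kappa$ on the segment from $y_{(i,1)}$ to $y_{(i,l)}$. Hence
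\[
\langle w_{i,l},w_{i,l}'\rangle
=\big\langle w_{i,l},\,\mathcal U(y_{(i,l)})-\mathcal U(y_{(i,1)})-w_{i,l}\big\rangle
\le-(1-\kappa)\|w_{i,l}\|^2 .
\]
This is hypothesis (ii), and the proof is complete. \qed

\section{Proof of Corollary \ref{C3.2}}\label{B}

We use the two-phase device of Branicky \cite{Bra} for iterating a map by a flow. Let $n=2$, and write $z_1=(c_1,c_2)$ and $z_2=(u,w)$. Put
\[
f(u):=0.3\cos(10\pi u),\qquad c_2^\pm:=\max\{\pm c_2,0\}.
\]
On the set $\Omega:=\{\|z_1\|\le0.6,\ |u|\le0.4,\ |w|\le0.4\}$, which lies in the interior of $B$, define $F$ by
\[
\frac{dz_1}{d\tau}=Jz_1+\Big(\frac14-\|z_1\|^2\Big)z_1,\qquad
\frac{du}{d\tau}=6c_2^-(w-u),\qquad
\frac{dw}{d\tau}=6c_2^+\big(f(u)-w\big).
\]
Extend it to a Lipschitz field on $B$ that equals $-z$ near $\partial B$.

Consider an exact solution with $z_1(0)=(\frac12,0)$ and $|u(0)|,|w(0)|\le0.35$. These bounds on $u$ and $w$ persist. On $[0,\pi]$, $u$ is constant and $w-f(u)$ is multiplied by $e^{-6}$. On $[\pi,2\pi]$, $w$ is constant and $u-w$ is multiplied by $e^{-6}$. So $u(2\pi)$ and $w(2\pi)$ are both within $0.005$ of $f(u(0))$.

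Now apply Theorem \ref{T3.1} with a small $\eta$. Take the family of data with $z(0)=(\frac12,0,u_0,0)$ and $|u_0|\le0.2$. As long as $z\in\Omega$, we have $\|z_1\|=\frac12+O(\eta)$ uniformly in time, and the polar angle of $z_1$ increases at the rate $1+O(\eta)$. Let $\tau_k$ be the time at which this angle equals $2\pi k$, and put $u_k:=u(\tau_k)$.

On $[\tau_k,\tau_{k+1}]$, compare $z$ with the exact solution that starts from $(\frac12,0,u(\tau_k),w(\tau_k))$. By Gronwall's inequality, they differ by $O(\eta)$. For small $\eta$, induction on $k$ shows that $z$ stays in $\Omega$, that $|u(\tau_k)|,|w(\tau_k)|\le0.35$, and that
\begin{equation}\label{iter}
|u_{k+1}-f(u_k)|\le0.01 .
\end{equation}
Moreover $|u-u_k|\le0.01$ while the angle lies in $[2\pi k,2\pi k+\pi]$, because $du/d\tau=O(\eta)$ there. The angle is strictly increasing and solutions depend continuously on their data. So each $u_k$ is a continuous function of $u_0$.

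Let $I_+:=[0.1,0.2]$ and $I_-:=-I_+$. At the two endpoints of either interval, $f$ takes the values $0.3$ and $-0.3$. Given the signs $\varsigma_k$, put $P_0:=I_{\varsigma_0}$. Suppose that $P_k$ is a compact interval of values of $u_0$ with $u_k(P_k)=I_{\varsigma_k}$. By \eqref{iter} and the intermediate value theorem, $u_{k+1}(P_k)\supset[-0.2,0.2]$. So there is a compact interval $P_{k+1}\subset P_k$ with $u_{k+1}(P_{k+1})=I_{\varsigma_{k+1}}$.

For $u_0\in\bigcap_kP_k$ we have $\varsigma_ku_k\ge0.1$ for all $k$. By \eqref{main}, the polar angles of $v_1$ and $z_1$ differ by $O(\eta)$, and the first coordinate of $v_2$ differs from $u$ by at most $\eta$. Both assertions follow. \qed

\section{Proof of Corollary \ref{C3.3}}\label{C}

Start from the digraph of Theorem \ref{T3.1}. We keep the word ``follower'' for its followers. Embed each leader $\ell$ in a complete digraph $C_\ell$ on $m$ vertices, all other vertices of which are new. Let one new vertex $\hat\ell\in C_\ell$ also listen to all followers. The resulting digraph is strongly connected. The equations of the followers are unchanged, except that $N$ now depends on $m$.

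Put $s_*:=\tau_*/\eps$, and choose $t_0$ with $t_0\phi(t_0)/N=2\mu_0$. Then $t_0\to\infty$ as $m\to\infty$. By \eqref{RV} and the monotonicity of $\phi$, for large $m$ we have
\[
\mu_0\le\mu(s)\le2\mu_0e^{s_*}\qquad\text{for }0\le s\le s_* .
\]
Take the isothermal data of Theorem \ref{T3.1}(2), and start all members of $C_\ell$ at $t_0q_\ell$ with velocity $q_\ell$. By symmetry, all members of $C_\ell$ other than $\hat\ell$ move together with $\ell$.

Let $\delta\le\frac12$ be as in the proof of Theorem \ref{T3.1}, and smaller than half the distance between any $q_\ell$ and any follower position in $\K$. This is possible by Proposition \ref{P3.2}. Let $[0,s_1]\subset[0,s_*]$ be the maximal interval on which all members of each $C_\ell$ have velocity within $\delta$ of $q_\ell$. On this interval their rescaled positions are also within $\delta$ of $q_\ell$. So, for large $m$, the proof of Theorem \ref{T3.1} applies on $[0,s_1]$. The followers stay in $\cR$, and \eqref{main} holds there.

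It remains to show that $s_1=s_*$. Let $D:=v_{\hat\ell}-v_\ell$, and let $\bar v$ be the mean velocity of $C_\ell$. By \eqref{SS},
\[
D'=-\mu m\kappa D+\mu\mathbf g,\qquad\bar v'=\frac{\mu}{m}\,\mathbf g,
\]
where
\[
\kappa:=\frac{\phi(T\|y_{\hat\ell}-y_\ell\|)}{\phi(T)}\ge1,\qquad
\mathbf g:=\sum_{\text{followers }j}\frac{\phi(T\|y_j-y_{\hat\ell}\|)}{\phi(T)}\,(v_j-v_{\hat\ell}).
\]
On $[0,s_1]$ we have $\|\mathbf g\|\le C$, with $C$ independent of $m$ and $z^0$. Therefore
\[
\|D\|\le\frac Cm,\qquad\|\bar v-q_\ell\|\le\frac{2C\mu_0s_*e^{s_*}}m .
\]
For large $m$, all velocities in $C_\ell$ are thus within $\delta/2$ of $q_\ell$ on $[0,s_1]$. Hence $s_1=s_*$. \qed

\begin{thebibliography}{99}

\bibitem{Bra} M. S. Branicky, Universal computation and other capabilities of hybrid and continuous dynamical systems, \emph{Theoret. Comput. Sci.} \textbf{138} (1995) 67--100.

\bibitem{CHHJK} J. Cho, S.-Y. Ha, F. Huang, C. Jin and D. Ko, Emergence of bi-cluster flocking for the Cucker--Smale model, \emph{Math. Models Methods Appl. Sci.} \textbf{26} (2016) 1191--1218.

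\bibitem{CCP} C. Cicolani, E. Continelli and C. Pignotti, Asymptotic consensus and flocking under decaying persistent excitation on rooted digraphs, arXiv:2608.27263.

\bibitem{Cotil} A. Cotil, Flocking of the Cucker--Smale and Motsch--Tadmor models on general weighted digraphs via a probabilistic method, arXiv:2202.04899.

\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} \textbf{52} (2007) 852--862.

\bibitem{DHK} J.-G. Dong, S.-Y. Ha and D. Kim, Emergent behaviors of continuous and discrete thermomechanical Cucker--Smale models on general digraphs, \emph{Math. Models Methods Appl. Sci.} \textbf{29} (2019) 589--632.

\bibitem{DQ} J.-G. Dong and L. Qiu, Flocking of the Cucker--Smale model on general digraphs, \emph{IEEE Trans. Automat. Control} \textbf{62} (2017) 5234--5239.

\bibitem{FN} K. Funahashi and Y. Nakamura, Approximation of dynamical systems by continuous time recurrent neural networks, \emph{Neural Networks} \textbf{6} (1993) 801--806.

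\bibitem{HKPZ} S.-Y. Ha, J. Kim, J. Park and X. Zhang, Complete cluster predictability of the Cucker--Smale flocking model on the real line, \emph{Arch. Ration. Mech. Anal.} \textbf{231} (2019) 319--365.

\bibitem{HLZ} S.-Y. Ha, Z. Li and X. Zhang, On the critical exponent of the one-dimensional Cucker--Smale model on a general graph, \emph{Math. Models Methods Appl. Sci.} \textbf{30} (2020) 1653--1703.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, A simple proof of the Cucker--Smale flocking dynamics and mean-field limit, \emph{Commun. Math. Sci.} \textbf{7} (2009) 297--325.

\bibitem{HR} S.-Y. Ha and T. Ruggeri, Emergent dynamics of a thermodynamically consistent particle model, \emph{Arch. Ration. Mech. Anal.} \textbf{223} (2017) 1397--1425.

\bibitem{HT} J. M. Hendrickx and J. N. Tsitsiklis, Convergence of type-symmetric and cut-balanced consensus seeking systems, \emph{IEEE Trans. Automat. Control} \textbf{58} (2013) 214--218.

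\bibitem{JKLS} J. Jung, H. Kang, W. Lim and E. Shin, Global existence and emergent dynamics of singular Cucker--Smale model on general digraphs, arXiv:2611.22255.

\bibitem{LLPS} M. Leshno, V. Ya. Lin, A. Pinkus and S. Schocken, Multilayer feedforward networks with a nonpolynomial activation function can approximate any function, \emph{Neural Networks} \textbf{6} (1993) 861--867.

\bibitem{Moreau} L. Moreau, Stability of multiagent systems with time-dependent communication links, \emph{IEEE Trans. Automat. Control} \textbf{50} (2005) 169--182.

\bibitem{Pol} P. Pol\'a\v cik, Complicated dynamics in scalar semilinear parabolic equations in higher space dimension, \emph{J. Differential Equations} \textbf{89} (1991) 244--271.

\bibitem{Shen} J. Shen, Cucker--Smale flocking under hierarchical leadership, \emph{SIAM J. Appl. Math.} \textbf{68} (2007) 694--719.

\bibitem{Smale} S. Smale, On the differential equations of species in competition, \emph{J. Math. Biol.} \textbf{3} (1976) 5--7.

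\bibitem{VR} S. Vakulenko and O. Radulescu, Flexible and robust patterning by centralized gene networks, arXiv:1110.4724.

\end{thebibliography}

\end{document}
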